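# Green function, Martin boundary and harmonic measure of Δ + Δ^{α/2} in Lipschitz and NTA domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Delta+\Delta^{\alpha/2}$, and more generally divergence form operators with measurable coefficients and stable-like jumps, in an arbitrary bounded NTA domain. We obtain sharp Green function estimates in terms of the jump kernel and the Green function of the local part. We determine the Martin boundary: over each boundary point lies a point or a segment. Some boundary points carry no positive harmonic function, and nontrivial segments occur already for polyhedra. Finally, we show that harmonic measure on the boundary is equivalent to the elliptic measure of the local part, with an $A_1$ density that we estimate sharply.

## 1. Introduction

### 1.1. Known results

For the Laplacian in a bounded Lipschitz domain, three facts are classical. The Green function has sharp estimates [B], the Martin boundary is the Euclidean boundary [HW], and harmonic measure is $A_\infty$ with respect to surface measure [D]. The first two also hold for $\Delta^{\alpha/2}$ [J, CS].

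Chen, Kim, Song and Vondraček [CKSV1] proved the first two for $\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets, as a test case for general diffusions with jumps. Their results were extended to other subordinate Brownian motions in [KSV]. Park [P] proved the equivalence of harmonic and surface measure, again in $C^{1,1}$ sets. These works rest on a scale invariant boundary Harnack principle (BHP) as in [CKSV2].

For rough domains, the best previous results are the following.

- A BHP that is not scale invariant holds in every open set [BKK2, CW2].
- Chen and Wang [CW1] showed that the scale invariant BHP holds in Lipschitz domains with interior cones of angle greater than $\arccos(1/\sqrt d)$, and fails in the remaining circular cones.
- Liang and Zhang [LZ] showed that solutions are comparable to classical harmonic functions when the Lipschitz constant is below $1/\sqrt{d-1}$, and that this threshold is sharp.
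- Wang [W] estimated the Dirichlet heat kernel in Lipschitz sets, for isotropic Lévy processes, in terms of the survival probability of the mixed process itself.

To our knowledge, the boundary decay rate, the Martin boundary and the harmonic measure had not been determined in general Lipschitz domains. We determine all three.

### 1.2. Setting

Let $d\ge2$, $0<\alpha<2$ and $0<a\le1$. Put $j(r)=ar^{-d-\alpha}$ and $J(x,y)=\kappa(x,y)j(|x-y|)$. Here $\kappa$ is symmetric, uniformly Hölder continuous, and bounded between two positive constants. Let $A(x)$ be a symmetric, bounded, measurable, uniformly elliptic matrix. We study
$$Lu=L_0u+\text{p.v.}\!\int(u(w)-u(\cdot))J(\cdot,w)\,dw,\qquad L_0=\operatorname{div}(A\nabla).$$
It is defined by the Dirichlet form $\mathcal E=\mathcal E^0+\mathcal E^J$ on $W^{1,2}(\mathbb R^d)$, where
$$\mathcal E^0(u,v)=\int A\nabla u\cdot\nabla v,\qquad \mathcal E^J(u,v)=\frac12\iint(u(z)-u(w))(v(z)-v(w))J(z,w)\,dz\,dw .$$

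Let $D$ be a bounded NTA domain [JK], that is, a domain with interior corkscrews, exterior corkscrews and Harnack chains. Every bounded Lipschitz domain is NTA. After a dilation we assume $\operatorname{diam}D=1$. Write $\delta(x)=\operatorname{dist}(x,\partial D)$ and fix $x_0\in D$.

Let $X$ be the process generated by $L$, and $\tau$ its exit time from $D$. Let $G$ and $G_0$ be the Green functions of $L$ and $L_0$ in $D$. Functions on $D$ are extended by zero. Constants in $\lesssim$ and $\asymp$ depend only on $d,\alpha,D,x_0$ and the bounds on $A$ and $\kappa$. Except in Section 5, they do not depend on $a$.

Define
$$g=G_0(\cdot,x_0)\wedge1,\qquad \hat g_y(r)=\sup_{B(y,r)}g,\qquad K(z,y)=G_0(z,y)/g(y).$$
For $y\in\partial D$, $K(\cdot,y)$ denotes the limit, which is the Martin kernel of $L_0$. To each $y\in\overline D$ attach two measures on $(0,\infty)$:
$$m_y(E)=\int_{|z-y|\in E}K(z,y)\,dz,\qquad \mu_y(E)=\int_{|z-y|\in E}g(z)J(z,y)\,dz .$$
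Let $(\Phi_y,\Psi_y)$ be the minimal nonnegative solution of
$$\Phi_y(r)=1+\int_0^r\Psi_y\,d\mu_y,\qquad \Psi_y(r)=\int_0^r\Phi_y\,dm_y. \tag{1.1}$$
Put $I_y(r)=\int_0^r m_y(0,s)\,\mu_y(ds)$. The $n$-th term of the Picard series for $\Phi_y$ is at most $I_y^n/n!$, so
$$1+I_y\le\Phi_y\le e^{I_y}. \tag{1.2}$$
These quantities are finite for $y\in D$. They involve only $G_0$ and $J$.

### 1.3. Results

**Theorem A (Green function).** For all distinct $x,y\in D$, with $R=|x-y|$,
$$G(x,y)\asymp G_0(x,y)\,\Phi_x(R)\Phi_y(R)+J(x,y)\,g(x)g(y)\,\Psi_x(R)\Psi_y(R).$$
Moreover $\mathbb E_y\tau\asymp g(y)\Psi_y(1)$.

Let $\mathcal H$ be the cone of nonnegative functions that are $L$-harmonic in $D$ and vanish off $D$. For $\xi\in\partial D$, let $\mathcal H_\xi$ consist of those that tend to $0$ at every point of $\partial D\setminus\{\xi\}$. Let $\mathcal M_\xi$ be the fibre of the Martin boundary over $\xi$: the set of limits of $G(\cdot,y_n)/G(x_0,y_n)$ with $y_n\to\xi$. Put
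$$P_\xi(x)=\int_D G(x,z)J(z,\xi)\,dz,$$
$$N(\xi)=\int_0^1\frac{t\,dt}{\hat g_\xi(t)},\qquad Q(\xi)=\int_0^1\frac{t}{\hat g_\xi(t)}\int_0^t\frac{\hat g_\xi(s)}{s^{1+\alpha}}\,ds\,dt .$$

**Theorem B (Martin boundary).** For each $\xi\in\partial D$ there is at most one $h_\xi\in\mathcal H_\xi$ with $h_\xi(x_0)=1$. The function $P_\xi$ is finite if and only if $Q(\xi)<\infty$, and in that case we put $p_\xi=P_\xi/P_\xi(x_0)$. The fibres are disjoint and are as follows.

1. If $Q(\xi)=\infty$, then $h_\xi$ exists and $\mathcal M_\xi=\{h_\xi\}$.
2. If $Q(\xi)<\infty$ and $N(\xi)=\infty$, then $\mathcal H_\xi=\{0\}$ and $\mathcal M_\xi=\{p_\xi\}$.
3. If $Q(\xi)<\infty$ and $N(\xi)<\infty$, then $h_\xi$ exists and
$$\mathcal M_\xi=\{(1-t)h_\xi+tp_\xi:0\le t\le t_\xi\}$$
for some $t_\xi\in[0,1]$. We have $t_\xi=0$ if and only if $\lim_{r\to0}\limsup_{D\ni y\to\xi}\Psi_y(r)/\Phi_y(1)=0$.

Every $h\in\mathcal H$ equals $\int h_\xi\,\lambda(d\xi)$ for a unique finite measure $\lambda$ on the points of types 1 and 3.

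If $\hat g_\xi(r)\asymp r^p$, the three types correspond respectively to $p\le\alpha$, $p\ge2$ and $\alpha<p<2$. For example, $\Delta+\Delta^{\alpha/2}$ in a square has no positive harmonic function with its pole at a corner. For $\Delta^{\alpha/2}$, non-harmonic Martin kernels occur at the inaccessible points of [BKK1], but never in Lipschitz domains.

Section 5.1 gives, for every $\alpha$, a Lipschitz polyhedron with a vertex at which $t_\xi=1$. Its Martin boundary for $\Delta+\Delta^{\alpha/2}$ is therefore strictly larger than $\partial D$, although it equals $\partial D$ for each of $\Delta$ and $\Delta^{\alpha/2}$.

For Borel $E\subset\partial D$, let $\omega(E)=\mathbb P_{x_0}(X_\tau\in E)$. Let $\omega_0$ be the elliptic measure of $L_0$ with pole $x_0$.

**Theorem C (harmonic measure).** The measures $\omega$ and $\omega_0$ are mutually absolutely continuous, and
$$\frac{d\omega}{d\omega_0}(\xi)\asymp\Phi_\xi(1)\qquad\text{for $\omega_0$-a.e. }\xi.$$
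This density is an $A_1(\omega_0)$ weight. In particular, if $L_0=\Delta$ and $D$ is Lipschitz, then by [D] the measure $\omega$ is $A_\infty$ with respect to surface measure.

The main step is Proposition 5. It shows that (1.1) propagates the Green function from one dyadic scale to the next, with errors that are summable over all scales.

## 2. Preliminaries

All radii are bounded by an absolute constant. A *good ball at* $(y,r)$ is a ball $B$ of radius $\asymp r$, at distance $\lesssim r$ from $y$, with $2B\subset D$. For $y\in\overline D$ fix a good ball $B_{y,r}\subset B(y,r)$, and call its centre $y_r$. Since $D$ is connected, the shell $\{r/2\le|z-y|<r\}$ also contains a good ball when $r\le1/2$. We call $(y,r)$ *admissible* if $r\ge\delta(y)/100$.

### 2.1. The local operator

We use the following classical facts [JK, CFMS, K, LS]. The exponents may be chosen so that $q\ge2$, and so that $\gamma>0$ is smaller than $1$, $2-\alpha$ and the Hölder exponent of $\kappa$.

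**(L1)** If $(y,s)$ is admissible and $s\le r$, then $g\asymp\hat g_y(r)$ on good balls at $(y,r)$, and
$$(r/s)^\gamma\lesssim\hat g_y(r)/\hat g_y(s)\lesssim(r/s)^q.$$

**(L2)** There is $c>0$ with the following property. Let $y\in D$ and $\delta(y)\le r\le c$. Let $v>0$ be $L_0$-harmonic in $D\cap B(y,r)$ and vanish continuously on $\partial D\cap B(y,r)$. Then
$$\frac{v(z)}{g(z)}=\frac{v(y)}{g(y)}\big(1+O((|z-y|/r)^\gamma)\big),\qquad z\in D\cap B(y,cr).$$

**(L3)** Let $R=|x-y|$. If $R\le\delta(y)/2$, then $G_0(x,y)\asymp R^{2-d}$ for $d\geq3$, and $G_0(x,y)\asymp\log(\delta(y)/R)$ for $d=2$. If $R\ge\delta(y)/2$, then
$$G_0(x,y)\asymp R^{2-d}g(x)g(y)/\hat g_y(R)^2.$$
The last estimate follows by applying the BHP at $x$ and at $y$, as in [B].

**(L4)** $K(z,y)$ has a limit as $y\to\xi\in\partial D$, and $\omega_0(B(\xi,r))\asymp r^{d-2}\hat g_\xi(r)$.

For admissible $(y,r)$ with $r\le1/2$, these facts give
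$$m_y(r/2,r)\asymp r^2/\hat g_y(r),\qquad \mu_y(r/2,r)\asymp a\,r^{-\alpha}\hat g_y(r). \tag{2.1}$$
The upper bounds also hold for larger $r$. For $y\in D$, (L3) gives
$$m_y(0,\delta(y))\asymp\delta(y)^2/g(y),\qquad I_y(\delta(y))\lesssim\delta(y)^{2-\alpha}. \tag{2.2}$$
Now let $\xi\in\partial D$ and $\rho\le r\le1$. Summing (2.1) and (2.2) over scales, for $\xi$ and for the corkscrew point $\xi_\rho$, gives
$$m_\xi(0,r)\asymp\int_0^r\frac{t\,dt}{\hat g_\xi(t)},\qquad m_{\xi_\rho}(0,r)\asymp\int_{\rho/2}^r\frac{t\,dt}{\hat g_\xi(t)},\qquad I_{\xi_\rho}(r)\lesssim1+I_\xi(r). \tag{2.3}$$

### 2.2. The process

A function $u$ is harmonic in an open set if $u(x)=\mathbb E_xu(X_{\tau_B})$ for every relatively compact open subset $B$ and every $x\in B$. We use the following results of Chen and Kumagai [CK, Theorems 1.2, 1.3, 3.1 and Lemmas 2.3, 2.4, 4.2].

**(P1)** $X$ has a continuous transition density. For $z,w\in B(x,r)$, the killed density satisfies $p_{B(x,2r)}(4r^2,z,w)\gtrsim r^{-d}$, and $\mathbb E_z\tau_{B(x,2r)}\asymp r^2$.

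**(P2)** Functions that are nonnegative on $\mathbb R^d$ and harmonic in $B(x,2r)$ satisfy the Harnack inequality on $B(x,r)$. Bounded harmonic functions satisfy interior Hölder estimates.

**(P3)** $X$ has Lévy system $(J(x,y)dy,dt)$.

The constants are uniform in $a$, because parameter $a$ at scale $r$ rescales to parameter $1$ at scale $a^{1/(2-\alpha)}r$.

We also use standard facts from [FOT, BG]. For bounded $f$, the potential $Gf$ lies in $W^{1,2}_0(D)$ and satisfies $\mathcal E(Gf,v)=\int fv$ for $v\in W_0^{1,2}(D)$. It is continuous in $D$ by (P1) and (P2). The function $G(\cdot,y)$ is excessive, and it is harmonic in $D\setminus\{y\}$. "Excessive" always refers to $X$ killed at $\tau$.

For $u\ge0$ put
$$[u]_{y,r}=\frac1{|B_{y,r}|}\int_{B_{y,r}}u,\qquad T_{y,r}(u)=\int u(w)\,j(r+|w-y|)\,dw .$$

**Lemma 1.** Let $u$ be excessive and $y\in\overline D$.

(a) $G1_{\{\delta<r\}}\lesssim r^2$, and the same holds for $G_0$. Also $\mathbb E_x\tau\to0$ as $x\to\partial D$.

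(b) The average and the infimum of $u$ over any good ball at $(y,r)$ are $\asymp[u]_{y,r}$. Hence, after enlarging $q$, we have $[u]_{z,\rho}\lesssim(r/\rho)^q[u]_{y,r}$ for $\rho\le r$ and $|z-y|\lesssim r$.

(c) $r^2T_{y,r}(u)\lesssim[u]_{y,r}$.

(d) If $(y,r)$ is admissible, then $u(x)\gtrsim r^{d-2}[u]_{y,r}[G(\cdot,x)]_{y,r}$ for all $x\in D$.

*Proof.* (a) If $\delta(x)<r$, the exterior corkscrew and (P1) give $\mathbb P_x(\tau\le16r^2)\ge c$. The strong Markov property at successive visits to $\{\delta<r\}$ gives the bound. The proof for $G_0$ is the same.

By the zero-one law, every boundary point is regular. The last claim follows because $\mathbb P_x(\tau>t)$ is upper semicontinuous in $x$ and $\mathbb E_x\tau\le t+C\,\mathbb P_x(\tau>t)$.

(b) If $2B\subset D$, then excessivity and (P1) give $\inf_Bu\gtrsim|B|^{-1}\int_Bu$. Apply this along a Harnack chain, and then iterate over scales.

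(c) Let $B=B_{y,r}$. For $x\in\frac12B$, (P1) and (P3) give
$$u(x)\ge\mathbb E_xu(X_{\tau_B})\gtrsim r^2T_{y,r}(u1_{B^c}).$$
Average over $x$. The contribution of $u1_B$ is $\lesssim r^{2-\alpha}[u]_{y,r}$.

(d) By (a) and (b), $u\ge cr^{-2}[u]_{y,r}\,G1_{B_{y,r}}$ on $B_{y,r}$. By the domination principle this holds everywhere. ∎

## 3. A two-term boundary Harnack principle

We first need a Carleson estimate. For Lévy processes in Lipschitz domains see [CKSV2, W, LZ]. We include a proof for our setting.

**Lemma 2.** Let $z\in\overline D$ and $u=Gf$, where $f\ge0$ is bounded and vanishes on $B(z,2r)$. Then
$$\sup_{B(z,r)}u\lesssim[u]_{z,r},\qquad \int_{B(z,r)}|\nabla u|^2\lesssim r^{d-2}[u]_{z,r}^2 .$$

*Proof.* Let $x\in\overline D$ with $B(x,10\rho)\subset B(z,2r)$, and put
$$\Theta=\Big(\rho^{-d}\int_{B(x,5\rho)}u^2\Big)^{1/2}+\rho^2T_{x,\rho}(u).$$
Take a cutoff $\eta$ equal to $1$ on $B(x,3\rho)$ and supported in $B(x,4\rho)$. Since $\mathcal E(u,\eta^2u)=0$,
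$$\mathcal E(\eta u,\eta u)=\int u^2A\nabla\eta\cdot\nabla\eta+\frac12\iint u(w)u(w')(\eta(w)-\eta(w'))^2J\lesssim\rho^{d-2}\Theta^2. \tag{3.1}$$

Let $B=B(x,2\rho)$. Since $u$ vanishes off $D$, we have $u(x)\le\mathbb E_xu(X_{\tau_B})$. The function $h=\mathbb E_\cdot(\eta u)(X_{\tau_B})$ is supported in $B(x,4\rho)$. By the Dirichlet principle, its energy is at most that of $\eta u$. The Poincaré and Harnack inequalities therefore give $h(x)\lesssim\Theta$. By (P3), the contribution of $(1-\eta)u$ is $\lesssim\rho^2T_{x,\rho}(u)$. Thus $u(x)\lesssim\Theta$.

Normalize $[u]_{z,r}=1$. Put $\rho(x)=(2r-|x-z|)/10$ and
$$S=\sup_{x\in D\cap B(z,2r)}(\rho(x)/r)^qu(x)<\infty.$$
We estimate $\Theta$ with $\rho=\rho(x)$.

By Lemma 1, the tail term is $\lesssim(r/\rho)^q$. At points $w\in D\cap B(x,5\rho)$ with $\delta(w)\ge\varepsilon\rho$, (P2) and Lemma 1(b) give $u(w)\le C_\varepsilon(r/\rho)^q$. At the other points of $D\cap B(x,5\rho)$ we have $u\le2^qS(r/\rho)^q$. The corkscrew condition makes $\partial D$ porous, so these other points have measure $o(1)\rho^d$ as $\varepsilon\to0$, uniformly.

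Hence $S\le C_\varepsilon+o(1)S$, and so $S\lesssim1$. This bounds $u$ on $B(z,3r/2)$. The gradient bound follows from (3.1) and a covering. ∎

By approximation, the supremum bound also holds for $u=G(\cdot,x)$ with $|x-z|>2r$. Suppose the source or pole of $u$ is at distance $\gtrsim r$ from the shell $S=\{r/2\le|z-y|<r\}$. Then covering $S$ and using Lemma 1(b) gives
$$\sup_Su\lesssim[u]_{y,r},\qquad\text{and}\qquad\int_Su\asymp r^d[u]_{y,r}\ \text{ if }r\le1/2. \tag{3.2}$$

For $y\in D$ define
$$U_y(r)=[G(\cdot,y)]_{y,r},\qquad b_y(r)=\int_{B(y,r)}G(z,y)\,dz .$$
By Lemma 1 and (3.2), both change by a bounded factor when $r$ is doubled, and
$$r^2j(r)\,b_y(r)\lesssim U_y(r)\lesssim r^{-d}b_y(r). \tag{3.3}$$

**Proposition 3.** Let $(y,r)$ be admissible, $|x-y|>4r$ and $v=G(\cdot,x)$. Then
$$v(y)\asymp r^{d-2}U_y(r)[v]_{y,r}+b_y(r)T_{y,r}(v).$$

*Proof.* By approximation we may take $v=Gf$, with $f\ge0$ bounded and zero on $B(y,4r)$.

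*Upper bound.* Let $u=G\varphi$, where $\varphi$ is the normalized indicator of $B(y,\varepsilon)$ and $\varepsilon<r/20$. Let $\eta$ be a cutoff equal to $1$ on $B(y,r/2)$ and supported in $B(y,r)$. Then $\int\varphi v=\mathcal E(u,\eta v)-\mathcal E(v,\eta u)$, which equals
$$\int A\nabla\eta\cdot(v\nabla u-u\nabla v)+\frac12\iint(\eta(z)-\eta(w))\big(u(z)v(w)-u(w)v(z)\big)J .$$
Lemma 2 applies to both $u$ and $v$ on the annulus $\Omega=\{r/4\le|z-y|\le5r/4\}$. Hence the local term is $\lesssim r^{d-2}[u]_{y,r}[v]_{y,r}$.

A pair with $|z-w|<r/4$ contributes only if the segment $[z,w]$ lies in $\Omega$. Such pairs contribute at most
$$Cr^{1-\alpha}\int_\Omega\big([v]_{y,r}|\nabla u|+[u]_{y,r}|\nabla v|\big)\lesssim r^{d-\alpha}[u]_{y,r}[v]_{y,r}.$$
By symmetry, the remaining pairs contribute at most
$$\iint_{|z-w|\ge r/4}\eta(z)u(z)v(w)J\lesssim T_{y,r}(v)\int_{B(y,r)}u .$$
Now let $\varepsilon\to0$.

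*Lower bound.* The first term is given by Lemma 1(d). For the second, let $M=\sup_{B(y,2r)}v\lesssim[v]_{y,r}$ and $v'=(v-M)_+$. The function $v\wedge M$ is excessive, so $\mathcal E(v\wedge M,\cdot)$ is a nonnegative measure on $D$. For test functions $\varphi\ge0$ supported in $D\cap B(y,r)$,
$$\mathcal E(v\wedge M,\varphi)=-\mathcal E(v',\varphi)=\iint\varphi(z)v'(w)J\gtrsim T_{y,r}(v')\int\varphi .$$
By comparison, $v(y)\gtrsim T_{y,r}(v')\,b_y(r)$. Finally, $T_{y,r}(v)\le T_{y,r}(v')+CMr^dj(r)$, and (3.3) gives $Mr^dj(r)b_y(r)\lesssim r^{d-2}U_y(r)[v]_{y,r}$. ∎

**Corollary 4.** Let $x,y\in D$ and $R=|x-y|$.

(a) If $(y,r)$ is admissible and $r'\ge r$, then $U_y(r')\lesssim U_y(r)$.

(b) If $R\ge\delta(y)/2$, then $G(x,y)\asymp R^{d-2}U_x(R)U_y(R)+j(R)b_x(R)b_y(R)$.

(c) If $R\le\delta(y)/2$, then $G(x,y)\asymp G_0(x,y)$.

Part (b) is an elliptic counterpart of Wang's estimate [W].

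*Proof.* (a) Let $v=G(\cdot,z)$ with $|z-y|>4r$. Lemma 1(a) gives $[v]_{y,r}\lesssim r^{2-d}$. Summing the same bound over shells gives $T_{y,r}(v)\lesssim r^2j(r)$. By Proposition 3 and (3.3), $G(z,y)\lesssim U_y(r)$. By (3.2) this holds for all $|z-y|\ge r$. Now use Lemma 1(b).

(b) Note that $\delta(x)\le3R$. Apply Proposition 3 with $r=R/5$. Lemma 1(b) gives $[G(\cdot,x)]_{y,r}\asymp U_x(R)$. The pointwise bound just proved, together with (3.3), gives $T_{y,r}(G(\cdot,x))\asymp j(R)b_x(R)$.

(c) Let $f$ be the normalized indicator of $B(y,R/4)$. By (P2) and Lemma 1(b),
$$G(x,y)\asymp Gf(x)\asymp\int fGf.$$
The same holds for $G_0$. Since $\mathcal E\asymp\mathcal E^0$ on $W^{1,2}_0(D)$, we have $\int fGf\asymp\int fG_0f$. ∎

## 4. Proof of Theorem A

**Proposition 5.** For $y\in D$ and admissible $r\le1$,
$$U_y(r)\asymp\frac{g(y)}{r^{d-2}\hat g_y(r)}\,\Phi_y(r),\qquad b_y(r)\asymp g(y)\Psi_y(r).$$

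*Proof.* Put $r_k=2^k\delta(y)$, $S_0=B(y,r_0)$, and $S_k=\{r_{k-1}\le|z-y|<r_k\}$ for $k\geq1$. Let $f$ be the normalized indicator of $B(y,\delta(y)/8)$, and let $u=Gf/g(y)$. Write
$$g_k=\hat g_y(r_k),\qquad m_k=\int_{S_k}K(\cdot,y),\qquad \mu_k=\int_{S_k}gJ(\cdot,y)\quad(k\ge1),$$
$$U_k=\frac{U_y(r_k)}{g(y)},\qquad\sigma_k=\int_{S_k}u,\qquad b_k=\sum_{i\le k}\sigma_i,\qquad\phi_k=\frac{\sigma_k}{m_k}.$$

By (P2), $u\asymp G(\cdot,y)/g(y)$ outside $B(y,\delta(y)/4)$. By Lemma 1(a), both $\sup Gf$ and $\mathcal E(Gf,Gf)$ are $\lesssim r_0^{2-d}$. By Corollary 4(c), $U_y(r_0)\asymp r_0^{2-d}$. Together with Lemma 2, these facts give, on $S_l^*=S_{l-1}\cup S_l$,
$$\sup_{S_l^*}u\lesssim U_l,\qquad\int_{S_l^*}|\nabla u|^2\lesssim r_l^{d-2}U_l^2 . \tag{4.1}$$
They also give $\phi_0\asymp1$. For $r_k\le1/2$ they give $\sigma_k\asymp r_k^dU_k$ and $b_k\asymp b_y(r_k)/g(y)$.

By (2.1), the claim at $r=r_k$ is therefore
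$$(\phi_k,b_k)\asymp(\Phi_y(r_k),\Psi_y(r_k)).$$
For $k=0$ this follows from (2.2). In Steps 1–3 we take $k\ge1$ and $r_k\le r_*$, where $r_*$ is a small constant.

**Step 1: a recursion.** Let $v=G_01_{S_k}$, so that $v(y)=g(y)m_k$. Then
$$\sigma_k=\mathcal E^0(u,v)=c_km_k-\mathcal E^J(u,v),\qquad c_k=\frac{\int fv}{v(y)}\asymp1, \tag{4.2}$$
by the Harnack inequality for $L_0$.

Lemma 1(a) gives $v\lesssim r_k^2\asymp m_kg_k$. Use this when $k-l$ is bounded and (L2) otherwise. We obtain
$$v(z)=m_k\big(g(z)+O(2^{-\gamma(k-l)}g_l)\big),\qquad z\in S_l,\ l\le k. \tag{4.3}$$
Set
$$V_l=m_kg_l\quad(l\le k),\qquad V_l=r_k^dr_l^{2-d}2^{-\gamma(l-k)}\quad(l>k).$$
By (4.3), (L1), (L3) and the Caccioppoli inequality for $L_0$, the bounds (4.1) hold with $(v,V_l)$ in place of $(u,U_l)$.

Define
$$\mathcal R=a\sum_{r_l\le4}r_l^{d-\alpha}U_lV_l.$$
For $l\le k$, the $l$-th term is $\lesssim m_kr_l^{2-\alpha}\phi_l$. For $l>k$, Corollary 4(a) gives $U_l\lesssim U_k$, so the term is $\lesssim\sigma_kr_l^{2-\alpha}(r_k/r_l)^\gamma$. Hence
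$$\mathcal R\lesssim m_kr_k^\gamma\max_{l\le k}\phi_l . \tag{4.4}$$

Split $\mathcal E^J(u,v)$ according to the shells containing the two points. Each $S_l^*$ is a ball or a connected annulus of fixed shape. The Sobolev embedding and scaling therefore give
$$\iint_{S_l^*\times S_l^*}(u(z)-u(w))^2J\lesssim ar_l^{2-\alpha}\int_{S_l^*}|\nabla u|^2,$$
and likewise for $v$. So pairs in equal or adjacent shells contribute $O(\mathcal R)$.

The other pairs contribute to $-\mathcal E^J(u,v)$ the sum
$$\sum_{i\le l-2}\int_{S_l}dz\int_{S_i}dw\,\big[u(w)v(z)+u(z)v(w)-u(z)v(z)-u(w)v(w)\big]J(z,w).$$
Here $J(z,w)\asymp j(r_l)$. Each of the last three terms contributes $O(\mathcal R)$. For the term $u(z)v(w)$ this uses $\sum_{i\le l}r_i^dV_i\lesssim r_l^dV_l$.

It remains to treat $u(w)v(z)$. The part with $l>k$ is at most a constant times
$$a\sum_{l>k,\ r_l\le 4}r_l^{-\alpha}V_l\,(b_k+r_l^dU_k)\lesssim m_k\mu_kb_{k-1}+r_k^\gamma\sigma_k .$$
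For $l\le k$, the Hölder continuity of $\kappa$ gives $J(z,w)=J(z,y)(1+O(2^{-\gamma(l-i)}))$. By (4.3), the $(i,l)$ term is
$$m_k\mu_l\sigma_i\big(1+O(2^{-\gamma(k-l)}+2^{-\gamma(l-i)})\big).$$
We may add terms of this form with $i=l-1$, since their error is as large as their main part.

Put
$$Y_k=1+\sum_{l=1}^k\mu_lb_{l-1},\qquad W_k=\sum_{l=1}^k2^{-\gamma(k-l)}\mu_lb_{l-1},\qquad Z_k=\sum_{i<l\le k}2^{-\gamma(l-i)}\mu_l\sigma_i .$$
Dividing (4.2) by $m_k$, we have proved
$$\phi_k=c_k-1+Y_k+O\big(W_k+Z_k+r_k^\gamma\max_{l\le k}\phi_l\big). \tag{4.5}$$

**Step 2: the errors are summable.** We have $W_k,Z_k\le Y_k$, and $Y_k$ is increasing. For small $r_*$, (4.5) therefore gives $\max_{l\le k}\phi_l\lesssim Y_k$.

By (2.1) and (L1), $\mu_lm_i\lesssim r_l^{2-\alpha}2^{q(l-i)}$ for $i\le l$. Splitting the sum at $l-i=n$ gives
$$\sum_{i<l}2^{-\gamma(l-i)}\mu_l\sigma_i\lesssim\big(2^{-\gamma n}+2^{qn}r_l^{2-\alpha}\big)Y_l .$$
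Choose $n$ with $2^{qn}\asymp r_l^{-(2-\alpha)/2}$, and sum over $l$. With $\theta=\gamma(2-\alpha)/(2q)$ we get
$$Z_k\lesssim r_k^\theta Y_k.$$

Similarly, $\mu_l\lesssim2^{\alpha(k-l)}\mu_k$ for $l\le k$. So for every $n$,
$$W_k\le2^{-\gamma n}Y_k+C2^{qn}\mu_kb_k . \tag{4.6}$$
By (3.3), $\mu_kb_k\lesssim\phi_k$. Insert (4.6) into (4.5) with $n$ large and fixed. For small $r_*$ this gives $\phi_k\gtrsim Y_k$. Thus
$$\phi_k\asymp Y_k,\qquad m_kY_k\asymp\sigma_k\le b_k .$$

Now use (4.6) with $2^{qn}\asymp r_k^{-(2-\alpha)/2}$. Since $m_k\mu_k\lesssim r_k^{2-\alpha}$, it gives $m_kW_k\lesssim r_k^\theta b_k$. Multiplying (4.5) by $m_k$, we arrive at
$$Y_k=Y_{k-1}+\mu_kb_{k-1},\qquad b_k=b_{k-1}+m_k(c_k-1+Y_{k-1})+O(r_k^\theta b_k). \tag{4.7}$$

**Step 3: transfer matrices.** Let
$$M_k=\begin{pmatrix}1&\mu_k\\ m_k&1\end{pmatrix}.$$
Choose $C_1$ with $C_1^{-1}\le c_k\le C_1$ for all $k$, and put $w_k^\pm=(Y_k-1+C_1^{\pm1},\,b_k)^T$. By (4.7), componentwise,
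$$w_k^+\le(1+Cr_k^\theta)M_kw_{k-1}^+,\qquad w_k^-\ge(1-Cr_k^\theta)M_kw_{k-1}^- .$$
Since $\sum r_k^\theta\lesssim r_*^\theta$, it follows that
$$(\phi_k,b_k)^T\asymp M_k\cdots M_1(1,m_0)^T .$$

Now let $w_k=(\Phi_y(r_k),\Psi_y(r_k))^T$. Since $\Phi_y$ and $\Psi_y$ are increasing, (1.1) gives
$$M_kw_{k-1}\le w_k\le(1-m_k\mu_k)^{-1}M_kw_{k-1}.$$
Also $w_0\asymp(1,m_0)^T$. So $w_k$ is comparable to the same matrix product. This proves the claim at $r_k$.

**Step 4: other radii.** Intermediate radii follow by monotonicity and doubling. Admissible radii below $r_0$ follow from (L3) and Corollary 4(c).

Let $r'$ be the largest $r_k$ treated so far, possibly $r_0$. Then $r'\asymp1$, so $m_y(r',1)\lesssim1$ and $\mu_y(r',1)\lesssim a$. By (1.1),
$$\Phi_y(1)\lesssim\Phi_y(r')+a\Psi_y(r'),\qquad\Psi_y(1)\lesssim\Psi_y(r')+\Phi_y(r').$$
The claim at $r'$ and (3.3) give $a\Psi_y(r')\lesssim\Phi_y(r')\lesssim\Psi_y(r')$. So $\Phi_y$ and $\Psi_y$ change by bounded factors on $[r',1]$, as do $U_y$ and $b_y$. ∎

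*Proof of Theorem A.* For $R\ge\delta(y)/2$, insert Proposition 5 into Corollary 4(b) and use (L3).

For $R\le\delta(y)/2$, we have $\Phi_x(R)\asymp\Phi_y(R)\asymp1$ by (2.2). The second term of the estimate is
$$\lesssim R^{4-d-\alpha}\log^2(2/R)\lesssim G_0(x,y).$$
So Corollary 4(c) gives the result. Finally, $\mathbb E_y\tau=b_y(1)$. ∎

Corollary 4(b), (3.3) and Proposition 5 also show that, for $y$ near $\partial D$,
$$G(x_0,y)\asymp U_y(1)\asymp g(y)\Phi_y(1). \tag{4.8}$$

**Corollary 6.** We always have $G\gtrsim G_0$. We have $G\asymp G_0$ if and only if $\sup_{y\in D}I_y(1)<\infty$ and
$$J(x,y)\,g(x)g(y)\,m_x(0,R)\,m_y(0,R)\lesssim G_0(x,y),\qquad R=|x-y| .$$
Both conditions hold if, for some $p<2$ and all $y\in D$,
$$\hat g_y(r)/\hat g_y(s)\lesssim(r/s)^p,\qquad\delta(y)\le s\le r\le1 . \tag{4.9}$$

*Proof.* The equivalence follows from Theorem A, (1.2) and (4.8). Under (4.9), we have $m_y(0,r)\lesssim r^2/\hat g_y(r)$ for $r\ge\delta(y)$. Both conditions then follow from (2.1) and (L3). ∎

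For $L_0=\Delta$ in a $C^{1,1}$ domain, (4.9) holds with $p=1$. This recovers the estimate of [CKSV1] for connected sets in dimension $d\ge2$, including its uniformity in $a$.

## 5. Proof of Theorem B

In this section constants may depend on $a$. Write $s(x)=\mathbb E_x\tau$. By (3.3) and (4.8), $G(x_0,y)\asymp s(y)$ near $\partial D$. For such $y$, Corollary 4(b) gives
$$\int\frac{G(x,y)}{G(x_0,y)}\,dx\lesssim1,\qquad\frac{G(x,y)}{G(x_0,y)}\le C_\varepsilon s(x)\quad\text{if }|x-y|\ge\varepsilon\ge\delta(y). \tag{5.1}$$

**Step 1: the form of a Martin kernel.** Let $y_n\to\xi$ and $u_n=G(\cdot,y_n)/G(x_0,y_n)$. Let $B$ be open and relatively compact in $D$, with Green operator $G_B$. For small $\varepsilon$, large $n$ and $x\in B$, (P3) gives
$$u_n(x)=\mathbb E_x\big(u_n1_{B(\xi,\varepsilon)^c}\big)(X_{\tau_B})+G_Bf_n(x),\qquad f_n=\int_{B(\xi,\varepsilon)}J(\cdot,w)u_n(w)\,dw .$$
The first terms are uniformly bounded harmonic functions, and $(f_n)$ is precompact in $C(\overline B)$. So along a subsequence, $u_n\to u$ locally uniformly. By (5.1) we may also assume that $u_n\,dx\to u\,dx+\beta\delta_\xi$ weakly, for some $\beta\ge0$. In the limit,
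$$u(x)=\mathbb E_xu(X_{\tau_B})+\beta\,G_BJ(\cdot,\xi)(x).$$

Letting $B\uparrow D$ gives $u\ge\beta P_\xi$. By the Harnack inequality, $P_\xi$ is finite everywhere or nowhere in $D$. If it is infinite, then $\beta=0$. If it is finite, it satisfies the last identity with $\beta=1$. In either case, (5.1) and Lemma 1(a) give
$$u=h+\beta P_\xi,\qquad h\in\mathcal H_\xi . \tag{5.2}$$

A bounded element of $\mathcal H$ that tends to $0$ on all of $\partial D$ is zero, by the mean value property on an exhaustion of $D$. We call this the maximum principle.

**Step 2: limiting estimates.** From now on $r,t\le1/2$ are dyadic. Put
$$U(r)=[u]_{\xi,r},\qquad b(r)=\beta+\int_{B(\xi,r)}u,\qquad F(r)=r^{d-2}\hat g_\xi(r)U(r).$$
All three are positive. Passing to the limit in Proposition 3 and in (3.2) gives
$$u(x)\asymp r^{d-2}U(r)[G(\cdot,x)]_{\xi,r}+b(r)T_{\xi,r}(G(\cdot,x)),\qquad|x-\xi|>4r, \tag{5.3}$$
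$$b(r)-\beta\asymp\sum_{t\le r}t^dU(t)=\sum_{t\le r}\frac{t^2F(t)}{\hat g_\xi(t)} . \tag{5.4}$$
By (1.1), $\Phi_y(r)\le\Phi_y(t)+\Psi_y(r)\mu_y(t,r)$ for $t<r$. By Proposition 5, this becomes
$$F(r)\lesssim F(t)+b(r)\mu_\xi(t,r). \tag{5.5}$$

Corollary 4(a) gives $U(r)\gtrsim U(1/2)>0$, so $u$ does not tend to $0$ at $\xi$. It does tend to $0$ at every other boundary point. Hence distinct fibres are disjoint.

**Step 3: uniqueness of $h_\xi$.** The killed process is symmetric and has a strong Feller resolvent. So the theorem of Kunita and Watanabe [KW] applies, as in [CKSV1, Section 6]. It states that every $h\in\mathcal H$ is, uniquely, an integral of minimal harmonic Martin kernels against a finite measure.

Let $h\in\mathcal H_\xi$. Consider the part of its integral coming from fibres over $\partial D\setminus B(\xi,\varepsilon)$. This part is at most $h$, and by (5.1) it tends to $0$ at $\xi$. By the maximum principle it vanishes. Hence $h$ is an integral of harmonic kernels in $\mathcal M_\xi$. By linearity, $h$ satisfies (5.3) and (5.4) with $\beta=0$.

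Suppose $\mathcal H_\xi$ contains two linearly independent functions. The nonnegative functions in their span form a closed planar cone. Take generators $h_1,h_2$ of its two edges. Neither dominates a positive multiple of the other.

Let $U_i,b_i$ be the quantities of Step 2 for $h_i$. By (5.3), as $r\to0$,
$$\min\Big(\frac{U_1}{U_2},\frac{b_1}{b_2}\Big)\to0,\qquad\min\Big(\frac{U_2}{U_1},\frac{b_2}{b_1}\Big)\to0 .$$
So for small $r$, one of $U_1/U_2$ and $b_1/b_2$ is very small and the other is very large. The ratio $U_1/U_2$ changes by a bounded factor between consecutive scales, so it cannot switch between these alternatives. After relabelling, $U_1/U_2\to0$ and $b_1/b_2\to\infty$. This contradicts (5.4).

Thus $h_\xi$ is unique when it exists, and it is then minimal. The representation formula in Theorem B follows from [KW] once the three cases are established.

**Step 4: the case $Q(\xi)=\infty$.** By (3.2), $P_\xi(x_0)$ is finite if and only if
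$$\sum_{r\text{ small}}r^{-\alpha}G(x_0,\xi_r)<\infty . \tag{5.6}$$
By Theorem A and (2.3),
$$G(x_0,\xi_r)\asymp g(\xi_r)\Psi_{\xi_r}(1)\gtrsim\hat g_\xi(r)\int_r^1\frac{t\,dt}{\hat g_\xi(t)} .$$
So $Q(\xi)=\infty$ implies $P_\xi=\infty$. By (5.2), every kernel over $\xi$ then lies in $\mathcal H_\xi$. This proves case 1.

**Step 5: the case $Q(\xi)<\infty$, $N(\xi)=\infty$.** Suppose a kernel over $\xi$ has $\beta=0$. The sum in (5.4) converges and $N(\xi)=\infty$, so $\liminf_{t\to0}F(t)=0$. Then (5.5) gives $F(r)\lesssim b(r)\mu_\xi(0,r)$ for every $r$. Substituting this into (5.4),
$$b(r)\lesssim b(r)\sum_{t\le r}\frac{t^2\mu_\xi(0,t)}{\hat g_\xi(t)} .$$
The sum tends to $0$ with $r$, because $Q(\xi)<\infty$. This is a contradiction.

So every kernel over $\xi$ has $\beta>0$. Hence $P_\xi$ is finite and no kernel over $\xi$ is harmonic. Step 3 gives $\mathcal H_\xi=\{0\}$, and (5.2) gives $\mathcal M_\xi=\{p_\xi\}$. This proves case 2.

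**Step 6: the case $Q(\xi)<\infty$, $N(\xi)<\infty$.** Now $m_\xi$ and $\mu_\xi$ are finite measures, so $I_\xi(1)<\infty$. By (1.2), (2.3) and (4.8), $G(x_0,\xi_r)\le C_\xi\,\hat g_\xi(r)$. Hence (5.6) holds and $P_\xi$ is finite.

For any convergent sequence $u_n$, Proposition 5 and (4.8) give
$$\beta\asymp\lim_{r\to0}\limsup_{n\to\infty}\Psi_{y_n}(r)/\Phi_{y_n}(1). \tag{5.7}$$
This ratio is at most $m_{y_n}(0,r)$. Along corkscrew points, (2.3) therefore gives $\beta=0$. So $h_\xi$ exists and belongs to $\mathcal M_\xi$.

By (5.2), the fibre lies in the segment $[h_\xi,p_\xi]$. By the Harnack chain condition, $D\cap B(\xi,r)$ lies in a single component of $D\cap B(\xi,Cr)$. The fibre is the decreasing intersection of the Martin closures of these components. It is therefore compact and connected, hence a subsegment containing $h_\xi$. The criterion for $t_\xi=0$ follows from (5.7) by a diagonal argument. ∎

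### 5.1. A polyhedron whose Martin boundary is not Euclidean

Let $L=\Delta+\Delta^{\alpha/2}$ in $\mathbb R^3$. Choose $p$ with $\max(1,\alpha)<p<2$. In polar coordinates $(\varrho,\varphi)$ for $(x_1,x_2)$, let $W$ be the convex wedge $\{0<\varphi<\pi/p\}$. Put
$$\Gamma_\varepsilon=W\cap\big(\{x_1>x_2\}\cup\{x_2>\varepsilon x_3\}\big),\qquad D=\Gamma_\varepsilon\cap(-1,1)^3 .$$
The vector $(2,1,0)$ has positive inner product with the inward normals of all four faces of $\Gamma_\varepsilon$. So $\Gamma_\varepsilon$ is a Lipschitz epigraph, and $D$ is a Lipschitz polyhedron for small $\varepsilon$.

**Proposition 7.** For small $\varepsilon$, the fibre over the vertex $0$ is the full, nondegenerate segment $[h_0,p_0]$.

*Proof.* As $\varepsilon\downarrow0$, the cones $\Gamma_\varepsilon$ increase to $W$. So the first Dirichlet eigenvalues of their spherical sections converge. For small $\varepsilon$ we thus have $\hat g_0(r)\asymp r^{p'}$ with $\alpha<p'<2$. The vertex is of type 3.

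Near $\zeta_t=(0,0,t)$, for $0<t<1$, the domain is a wedge of angle $\pi/4$, whose exponent is $4$. These points are of type 2, so $p_{\zeta_t}$ is a Martin kernel. The Martin boundary is closed, so it suffices to show that $P_{\zeta_t}\to P_0$ pointwise as $t\to0$.

Let $D'=W\cap(-1,1)^3$, which contains $D$. For $z\in D'$ near $0$, the reference function of $D'$ is comparable to $\varrho^p\sin(p\varphi)$. Hence in $D'$ we have
$$\hat g_z(r)\asymp r(r+\varrho)^{p-1},\qquad r\ge\delta_{D'}(z).$$
So (4.9) holds at these points, and $I_z(1)$ is bounded there. By domain monotonicity and (4.8), for fixed $x$ and for $z$ near $0$,
$$G(x,z)\le G_{D'}(x,z)\lesssim\varrho(z)^p\le|z-\zeta_t|^p .$$
Thus $G(x,z)J(z,\zeta_t)\lesssim|z-\zeta_t|^{p-\alpha-3}$ near $0$. This family is uniformly integrable because $p>\alpha$, and the convergence follows. ∎

## 6. Proof of Theorem C

Put $v=G(\cdot,x_0)$. We first show that, for $\xi\in\partial D$ and small $r$,
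$$\omega(B(\xi,r))\asymp r^{d-2}[v]_{\xi,r}. \tag{6.1}$$
This is the analogue of the estimate in [CFMS].

*Upper bound.* Let $f$ be the normalized indicator of $B(x_0,\delta(x_0)/4)$, and let $u=Gf$. Then $u\asymp v$ near $\partial D$. Take a cutoff $\eta$ equal to $1$ on $B(\xi,r)$ and supported in $B(\xi,2r)$. Put $H(x)=\mathbb E_x\eta(X_\tau)$. Then $H-\eta\in W_0^{1,2}(D)$ and $\mathcal E(u,H)=0$. By (P2),
$$\omega(B(\xi,r))\le H(x_0)\lesssim\int fH=\mathcal E(u,H-\eta)=-\mathcal E(u,\eta).$$
By Cauchy–Schwarz and Lemma 2, the local part and the jumps within $B(\xi,4r)$ contribute $\lesssim r^{d-2}[u]_{\xi,r}$. The other jumps contribute at most $Cr^dT_{\xi,r}(u)$. By Lemma 1(c) this obeys the same bound.

*Lower bound.* Start $X$ at $x\in B_{\xi,r/2}$. By (P1) and the exterior corkscrew, with probability at least $c$ it leaves $D$ before leaving $B(\xi,r)$. On this event, either $X_\tau\in\partial D\cap B(\xi,r)$, or $X$ jumps at time $\tau$ from $\overline{B(\xi,r)}$ into the complement of $\overline D$. By (P3) and Lemma 1(a), the second alternative has probability
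$$\lesssim\int_{\{\delta\le r\}}G(x,z)\delta(z)^{-\alpha}dz\lesssim\sum_{n\ge0}(2^{-n}r)^{2-\alpha}\lesssim r^{2-\alpha}.$$
For small $r$, the excessive function $\mathbb P_\cdot(X_\tau\in\partial D\cap B(\xi,r))$ is therefore at least $c/2$ on $B_{\xi,r/2}$. Lemma 1(d) completes the proof of (6.1).

*Absolute continuity and the $A_1$ property.* By (6.1), (L4) and (4.8),
$$k_r(\xi):=\frac{\omega(B(\xi,r))}{\omega_0(B(\xi,r))}\asymp\frac{v(\xi_r)}{g(\xi_r)}\asymp\Phi_{\xi_r}(1). \tag{6.2}$$
For $y\in D\cap B(\xi,2r)$, Lemma 1(d), Proposition 5 and $\Phi_y\ge1$ give
$$v(y)\gtrsim r^{d-2}U_y(r)[v]_{\xi,r}\gtrsim g(y)\,[v]_{\xi,r}/\hat g_\xi(r).$$
Hence $k_\rho(\zeta)\gtrsim k_r(\xi)$ for all $\zeta\in\partial D\cap B(\xi,r)$ and $\rho\le r$.

Let $k\,\omega_0$ be the absolutely continuous part of $\omega$. Letting $\rho\to0$ and using the Besicovitch differentiation theorem, we get
$$k\gtrsim k_r(\xi)\qquad\omega_0\text{-a.e. on }B(\xi,r). \tag{6.3}$$
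Thus $\int_Bk\,d\omega_0\gtrsim\omega(B)$ for all small balls $B$ centred on $\partial D$. Differentiating with respect to $\omega$ shows that $\omega$ has no singular part.

By (6.2), $k\gtrsim1$, so the two measures are equivalent. Inequality (6.3) is now the $A_1$ condition for small balls. For large balls that condition follows from $k\gtrsim1$ and $\omega(\partial D)\le1$.

*The density.* If $I_\xi(1)=\infty$, Fatou's lemma and (1.2) give $\Phi_{\xi_\rho}(1)\to\infty$ as $\rho\to0$. By (6.2), such points form an $\omega_0$-null set.

Otherwise, choose $t$ with $I_\xi(t)\le1$. By (1.2) and (2.3), for all sufficiently small $\rho$,
$$(\Phi_{\xi_\rho}(t),\Psi_{\xi_\rho}(t))\asymp(1,m_\xi(0,t))\asymp(\Phi_\xi(t),\Psi_\xi(t)),$$
with constants independent of $\xi$ and $t$.

Away from $\xi$, the functions $K(\cdot,\xi_\rho)$ and $gJ(\cdot,\xi_\rho)$ converge boundedly to $K(\cdot,\xi)$ and $gJ(\cdot,\xi)$. By dominated convergence in the Picard series, the nonnegative matrices that propagate (1.1) from $t$ to $1$ also converge. Therefore $\Phi_{\xi_\rho}(1)\asymp\Phi_\xi(1)$ for small $\rho$. With (6.2), this gives $k(\xi)\asymp\Phi_\xi(1)$ almost everywhere. ∎
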